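# A cancellation proof of Wang's theorem on the Tate–Hochschild cohomology of radical square zero algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang computed the groups $\mathrm{HH}^m(A,\Omega^p)$ of a radical square zero algebra and showed that they filter its Tate–Hochschild cohomology. We derive both results from one cancellation lemma, which is proved by deleting an arrow from a pair of paths.

## 1. The theorem and its history

Let $k$ be any field and $Q$ a finite quiver. Write $Q_n$ for the set of paths of length $n$, composed from right to left. A *crown* is a quiver consisting of a single oriented cycle. Put
$$E=kQ_0,\qquad V=kQ_1,\qquad A=kQ/\langle Q_2\rangle=E\oplus V .$$
Unadorned tensor products are over $E$, and $V^n=V^{\otimes n}=kQ_n$. Juxtaposition of paths always means concatenation in $kQ$.

The bimodule $A$ has the standard projective resolution $P_n=A\otimes V^n\otimes A$ [C1, Lemma 2.1], with
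$$d_n(1\otimes v_1\cdots v_n\otimes 1)=v_1\otimes v_2\cdots v_n\otimes 1+(-1)^n\,1\otimes v_1\cdots v_{n-1}\otimes v_n. \tag{1}$$
Let $\Omega^0=A$ and $\Omega^p=\operatorname{im}d_p$ for $p\ge1$. The exact sequences $0\to\Omega^{p+1}\to P_p\to\Omega^p\to0$ give connecting homomorphisms
$$\theta_{m,p}:\mathrm{HH}^m(A,\Omega^p)\to \mathrm{HH}^{m+1}(A,\Omega^{p+1}).$$
Tate–Hochschild cohomology is $\mathrm{HH}^n_{\rm sg}(A,A)=\operatorname{Hom}_{D_{\rm sg}(A\otimes_kA^{\rm op})}(A,A[n])$. Since $A\cong\Omega^p[p]$ in this singularity category, there are canonical maps $\mathrm{HH}^m(A,\Omega^p)\to\mathrm{HH}^{m-p}_{\rm sg}(A,A)$. Denote their images by $F^{m,p}$.

Let $H_{m,p}=k(Q_m/\!/Q_p)$ be the vector space with basis the pairs $(\alpha,\beta)\in Q_m\times Q_p$ having the same source and the same target. Set $H_{-1,p}=0$. Define $L,R,D:H_{m,p}\to H_{m+1,p+1}$ by
$$L(\alpha,\beta)=\sum_a(a\alpha,a\beta),\qquad R(\alpha,\beta)=\sum_a(\alpha a,\beta a),\qquad D=D_{m,p}=L-(-1)^{m+p}R,$$
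where each sum is over the arrows for which the concatenations exist.

**Theorem** (Wang [W1], main theorem). *Let $Q$ be finite and connected, without sources or sinks, and not a crown.*

**(i)** *For $m,p\ge0$,*
$$\mathrm{HH}^m(A,\Omega^p)\cong\begin{cases}H_{m,p+1}/\operatorname{im}D_{m-1,p}&\text{if }m\ne p,\\[2pt] \big(H_{m,m+1}/\operatorname{im}D_{m-1,m}\big)\oplus\ker D_{m,m}&\text{if }m=p,\end{cases}$$
*and $\ker D_{m,m}$ is the line spanned by $\sum_{\gamma\in Q_m}(\gamma,\gamma)$.*

**(ii)** *The map $\theta_{m,p}$ is injective for $m\ge1$, $p\ge0$, and also for $m=p=0$.*

**(iii)** *For $(m,p)$ as in* (ii), *the canonical map identifies $\mathrm{HH}^m(A,\Omega^p)$ with $F^{m,p}$. There is an exhaustive filtration*
$$0\subset \mathrm{HH}^*(A,A)=F^{*,0}\subset F^{*+1,1}\subset F^{*+2,2}\subset\cdots\subset\mathrm{HH}^*_{\rm sg}(A,A).$$
*It respects the Gerstenhaber structure: for all $p,q\ge0$,*
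$$F^{m,p}\smile F^{n,q}\subset F^{m+n,p+q}\quad(m,n\ge0),\qquad [F^{m,p},F^{n,q}]\subset F^{m+n-1,p+q}\quad(m,n\ge1).$$

**Range of the indices.** In [W1], (i) and (ii) are stated for $m,p>0$. Part (iii) is printed there without repeating the restriction to positive Hochschild degree, under which that paper forms its colimit and defines its bracket. The restriction is necessary: Section 5 shows that both the embedding and the bracket inclusion can fail in Hochschild degree $0$.

**Previous work.** The case $p=0$ of (i), and the use of parallel paths, are due to Cibils [C2]. The only proof of the whole theorem that I know is Wang's, although I could not search the literature. It has three separate combinatorial arguments:

- For $\ker D_{m,m}$, it introduces an equivalence relation on paths and inducts along unoriented walks.
- For $\ker D_{m,p}$ with $m<p$, it follows coefficients around a cycle and out through an exit. The case $p\ge2m$ is written out and the others are left as analogous.
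- For (ii), it analyses the cocycles of a four-block complex computing $\mathrm{HH}^*(A,P_p)$ and shows that their images are coboundaries.

Later, Chen, Li and Wang [CLW] related the colimit complex to the Hochschild complex of a Leavitt path algebra by $B_\infty$-quasi-isomorphisms. That comparison concerns the colimit, whereas (ii) concerns the finite stages.

**What is new.** Lemma 1 below proves (ii) for $m\ge1$ immediately, with no computation of $\mathrm{HH}^*(A,P_p)$. The same lemma reduces every kernel in (i) to the case where one path has length zero, and there only one equation per arrow remains. The proof also shows that (ii) for $m\ge1$ needs neither connectedness nor the exclusion of crowns.

No result of [W1] is assumed. Besides the resolution (1), we use only the general colimit formula for $\mathrm{HH}_{\rm sg}$ and the definition of its two operations, both recalled in Section 4. These are also external inputs in [W1]. The device of marking one arrow at each vertex is familiar from bases of Leavitt path algebras [AAJZ].

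## 2. Two lemmas

Both $LR$ and $RL$ send $(\alpha,\beta)$ to $\sum_{a,b}(a\alpha b,a\beta b)$. Since $R$ preserves the parity of $m+p$, it follows that $DR=RD$.

Suppose $Q$ has no sources or sinks. Mark one outgoing arrow at each vertex. For $m,p\ge1$ define $S:H_{m,p}\to H_{m-1,p-1}$ by
$$S(a\alpha,b\beta)=\begin{cases}(\alpha,\beta)&\text{if the arrows $a,b$ are equal and marked,}\\0&\text{otherwise.}\end{cases}$$
Exactly one term of $L(\alpha,\beta)$ survives $S$. Also, deleting an arrow on the left commutes with appending one on the right. Thus
$$SL=\mathrm{id}\ \text{ on every }H_{m,p},\qquad SR=RS\ \text{ on }H_{m,p}\text{ for }m,p\ge1. \tag{2}$$
In particular $L$ is injective. By the mirror argument, using incoming arrows, **$R$ is injective**.

**Lemma 1 (cancellation).** *Let $Q$ have no sources or sinks, and let $m,p\ge1$. If $x,y\in H_{m,p}$ satisfy $Dy=Rx$, then $y=Rw$ and $x=Dw$ for some $w\in H_{m-1,p-1}$.*

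*Proof.* The hypothesis says $Ly=Rz$, where $z=x+(-1)^{m+p}y$. Put $w=Sz$. By (2), $y=SLy=SRz=Rw$. Hence $Rx=DRw=RDw$, and we cancel $R$. ∎

The second lemma treats paths of length zero. Parts (a) and (b) amount to the case considered by Cibils. Part (c) is needed only for $\theta_{0,0}$.

**Lemma 2.** *Let $Q$ be as in the Theorem.*

(a) *$\ker D_{0,0}$ is spanned by $\sum_{i\in Q_0}(e_i,e_i)$.*

(b) *$D_{0,n}$ and $D_{n,0}$ are injective for $n\ge1$.*

(c) *If $y,z\in H_{0,1}$ and $Ly=Rz$, then $y=0$.*

*Proof.* An element $y\in H_{0,n}$ is a family $(y_i)_{i\in Q_0}$, where $y_i$ is a linear combination of closed paths of length $n$ at $i$. The equation $Ly=Rz$ means
$$a\,y_i=z_j\,a\quad\text{in }kQ,\qquad\text{for every arrow }a:i\to j. \tag{3}$$
The equation $Dy=0$ is the case $z=(-1)^ny$. For $n=0$ it says that the scalars $y_i$ agree along arrows, and connectedness gives (a).

Let $n\ge1$. In (3), $y_i\neq0$ if and only if $z_j\ne0$. When they are nonzero, comparing the two sides shows that $a$ is the rightmost arrow of every path in $y_i$ and the leftmost arrow of every path in $z_j$. The same applies to any arrow leaving $i$ or entering $j$. So in this case *$a$ is the only arrow leaving $i$ and the only arrow entering $j$.*

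(b) Suppose $Dy=0$ with $0\ne y\in H_{0,n}$. Then $z=\pm y$, so by connectedness every $y_i$ is nonzero. Each vertex therefore has exactly one outgoing and one incoming arrow, and $Q$ is a crown, a contradiction. The swap $(\alpha,\beta)\mapsto(\beta,\alpha)$ commutes with $D$, so $D_{n,0}$ is injective too.

(c) Suppose $y_i\ne0$, and take an arrow $a$ leaving $i$. Every loop occurring in $y_i$ equals $a$. So $a$ is a loop and is the only arrow touching $i$. Then $Q$ is the one-vertex crown, a contradiction. ∎

## 3. The cochain complex

The following routine translation appears in [C2] for $p=0$ and in [W1] in general. We prove it for completeness.

Identify $H_{m,p}$ with $\operatorname{Hom}_{E\text{-}E}(V^m,V^p)$ by letting $(\alpha,\beta)$ send $\alpha$ to $\beta$ and all other paths to $0$. Then $Lf=1_V\otimes f$ and $Rf=f\otimes1_V$.

**Lemma 3.** *For any finite quiver and $m,p\ge0$,*
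$$\mathrm{HH}^m(A,\Omega^p)\cong\ker D_{m,p}\oplus \big(H_{m,p+1}/\operatorname{im}D_{m-1,p}\big),$$
*and $\theta_{m,p}$ acts on both summands as $(-1)^{m+p}R$.*

*Proof.* We have $\Omega^p\cong P_p/\operatorname{im}d_{p+1}$. The image of $d_{p+1}$ is spanned by the elements (1), for $n=p+1$, and their multiples by arrows. The former identify $E\otimes V^p\otimes V$ with $V\otimes V^p\otimes E$, with sign $(-1)^p$. The latter span $V\otimes V^p\otimes V$. Hence the map $\sigma:A\otimes V^p\to P_p$, $\omega\mapsto\omega\otimes1$, induces an identification
$$\Omega^p=A\otimes V^p=V^p\oplus V^{p+1},$$
under which an arrow $a$ acts by
$$a\cdot(u,u')=(0,au),\qquad (u,u')\cdot a=(0,(-1)^pua).$$

By (1), $\mathrm{HH}^*(A,M)$ is computed by the cochains $\phi\in\operatorname{Hom}_{E\text{-}E}(V^m,M)$, with differential
$$\delta\phi(v_1\cdots v_{m+1})=v_1\cdot\phi(v_2\cdots v_{m+1})+(-1)^{m+1}\phi(v_1\cdots v_m)\cdot v_{m+1}.$$
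For $M=\Omega^p$, a cochain is a pair $(f,g)\in H_{m,p}\oplus H_{m,p+1}$, and $\delta(f,g)=(0,Df)$. This proves the first assertion.

The map $\sigma$ is a left $A$-linear, right $E$-linear section of $P_p\to\Omega^p$. For $\omega\in\Omega^p$ and $v\in V$,
$$\sigma(\omega)\cdot v-\sigma(\omega\cdot v)=(-1)^{p+1}d_{p+1}(\omega\otimes v\otimes1).$$
Indeed, this is (1) when $\omega\in E\otimes V^p$, and both sides are left $A$-linear in $\omega$. Let $\phi=(f,g)$ be a cocycle. In $\delta(\sigma\phi)=\delta(\sigma\phi)-\sigma(\delta\phi)$ the left-action terms cancel, leaving
$$\delta(\sigma\phi)(\gamma v)=(-1)^{m+p}d_{p+1}(\phi(\gamma)\otimes v\otimes1)\qquad(\gamma\in V^m).$$
So $\theta_{m,p}[\phi]$ is represented by $(-1)^{m+p}\phi\otimes1_V=(-1)^{m+p}(Rf,Rg)$. ∎

Wang normalizes $\theta$ by dropping the sign. This changes neither its kernel nor the subspaces $F^{m,p}$, and we do the same from now on.

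## 4. Proof of the Theorem

**(i)** Lemma 1 with $x=0$, together with $DR=RD$, gives $\ker D_{m,p}=R(\ker D_{m-1,p-1})$ for $m,p\ge1$. Therefore
$$\ker D_{m,p}=R^{\,j}(\ker D_{m-j,p-j}),\qquad j=\min(m,p).$$
By Lemma 2 this is zero if $m\neq p$. If $m=p$, it is spanned by $R^m\sum_i(e_i,e_i)=\sum_{\gamma\in Q_m}(\gamma,\gamma)\neq0$. Now apply Lemma 3.

**(ii)** Suppose $\theta_{m,p}$ kills the class of $(f,g)$. By Lemma 3, $Rf=0$ and $Rg=Dy$ for some $y\in H_{m,p+1}$. Thus $f=0$. If $m\ge1$, Lemma 1 gives $g\in\operatorname{im}D_{m-1,p}$, so the class is zero. If $m=p=0$, then $Ly=R(g-y)$, so $y=0$ by Lemma 2(c), and hence $g=0$.

**(iii)** We recall the general description of $\mathrm{HH}_{\rm sg}$ and its operations from [W2]; see [CLW] for the form relative to $E$. It requires none of our hypotheses on the shape of $Q$.

First, the canonical maps induce an isomorphism
$$\varinjlim_p\ \big(\mathrm{HH}^{n+p}(A,\Omega^p),\theta\big)\ \cong\ \mathrm{HH}^n_{\rm sg}(A,A)\qquad(n\in\mathbb Z).$$
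So the subspaces $F^{n+p,p}$ increase with $p$ and exhaust $\mathrm{HH}_{\rm sg}^n(A,A)$. For $(m,p)$ as in (ii), all transition maps from $\mathrm{HH}^m(A,\Omega^p)$ onwards are injective. This group therefore maps isomorphically onto $F^{m,p}$.

Second, the operations are defined on representing cocycles $\phi:V^m\to A\otimes V^p$ and $\psi:V^n\to A\otimes V^q$ as follows. Write $1_r$ for the identity of $V^r$ and $\mu$ for the multiplication of $A$. Let $\bar\psi:V^n\to V^{q+1}$ be $\psi$ followed by the projection $A\to V$ on the first factor. The cup product is represented, up to sign, by
$$(\mu\otimes1_{p+q})(1_A\otimes\phi\otimes1_q)(\psi\otimes1_m). \tag{4}$$
For $m,n\ge1$, the bracket is represented by a signed sum of the maps
$$\begin{aligned}&(\phi\otimes1_q)(1_{i-1}\otimes\bar\psi\otimes1_{m-i})&&(1\le i\le m),\\ &(1_A\otimes1_{j-1}\otimes\bar\psi\otimes1_{p-j})(\phi\otimes1_{n-1})&&(1\le j\le p),\end{aligned} \tag{5}$$
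and of the corresponding maps with $\phi$ and $\psi$ interchanged. The values of the signs play no role here.

The cocycle (4) maps $V^{m+n}$ to $A\otimes V^{p+q}$, so its class lies in $F^{m+n,p+q}$. Each term of the bracket maps $V^{m+n-1}$ to $A\otimes V^{p+q}$, so the class of the bracket lies in $F^{m+n-1,p+q}$. ∎

## 5. Why the degree restriction is necessary

These examples are not part of the proof. They justify the reading of (iii) given in Section 1. Both quivers satisfy the hypotheses of the Theorem.

**$\mathrm{HH}^0(A,\Omega^p)$ need not embed when $p>0$.** Take arrows $a:1\to2$ and $b,c:2\to1$. Let $y=(e_1,ba)$ and $z=(e_2,ab)$ in $H_{0,2}$. Then $Ly=(a,aba)=Rz$, so $R(z-y)=Dy$. By Lemma 3, $z-y$ is a nonzero element of $\ker\theta_{0,1}$.

**The bracket inclusion can fail when $n=0$.** Take $k=\mathbb Q$ and one vertex with two loops $a,b$. The central element $a\in F^{0,0}$ is also represented by $\psi=(a,aa)+(b,ab)\in H_{1,2}$. Let $\phi=(b,aa)$, which represents a class in $F^{1,1}$. By (5), the coefficient of $(b,aaa)$ in $[\phi,\psi]\in H_{1,3}$ has the form $\pm1\pm1\pm1$, so it is nonzero.

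That coefficient vanishes on $LH_{0,2}+RH_{0,2}$. Hence the class of $[\phi,\psi]$ in $\mathrm{HH}^1(A,\Omega^2)$ is outside $\operatorname{im}\theta_{0,1}$. Since this group embeds in $\mathrm{HH}_{\rm sg}^{-1}(A,A)$, we get $[F^{1,1},F^{0,0}]\not\subset F^{0,1}$.
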